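\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\title{Twist Star Products and the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2$-sphere and the surfaces of genus $g>1$ carry no symplectic star product
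induced by a Drinfel'd twist, and the complex projective spaces carry none based
on their matrix symmetries. The known proofs use three different theorems, due
to Mostow, to Onishchik and to Bursztyn and Waldmann. We replace all three by one
elementary argument: a twist star product on a compact symplectic manifold
produces a vector field without zeros, so the Euler characteristic must vanish.
\end{abstract}

\section{Introduction}

This note gives a short proof of the obstruction theorem for twist star
products in Weber's thesis \cite[Chap.~1 and Chap.~3]{We}, which combines the
results of \cite{BEWW} and \cite{DW}. The braided Cartan calculus, an
independent part of the thesis, is not discussed. We begin with the definitions,
then state the theorem and compare our argument with the earlier ones.

\subsection*{Star Products from Symmetries}

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$ and let $\g$ be a Lie algebra over
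$\K$, of any dimension. A \textit{twist} on $\U\g$ is an element
$\F=1\otimes1+\mathcal{O}(\hbar)$ of $(\U\g\otimes\U\g)[[\hbar]]$ with
$(\epsilon\otimes\id)(\F)=1=(\id\otimes\epsilon)(\F)$ and
\begin{equation}\label{cocycle}
(\F\otimes1)(\Delta\otimes\id)(\F)=(1\otimes\F)(\id\otimes\Delta)(\F).
\end{equation}
Denote by $\X(M)$ the real vector fields on a manifold $M$. A Lie algebra
homomorphism $\phi\colon\g\to\X(M)\otimes_{\mathbb{R}}\K$ gives an action $\rhd$
of $\U\g$ on $\K$-valued functions. (For an anti-homomorphism, as in \cite{We},
pass to $-\phi$.) With $\mu$ the pointwise product, put
\[
f\star g=\mu\big(\F^{-1}\rhd(f\otimes g)\big).
\]
This is a \textit{twist star product} on a symplectic manifold with Poisson
bivector $\pi$ if
\begin{equation}\label{limit}
f\star g-g\star f=c\,\hbar\,\pi(\dd f,\dd g)+\mathcal{O}(\hbar^2).
\end{equation}
The constant $c\in\K\setminus\{0\}$ is a convention; it is $1$ in
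\cite{We,BEWW} and $\mathrm{i}$ in \cite{DW}.

\subsection*{The Obstructions}

\begin{theoremA}[\cite{We,BEWW,DW}]
Whatever the symplectic form,
\begin{enumerate}
\item[i.)] a compact connected orientable surface of genus $g>1$ has no twist
star product;
\item[ii.)] the sphere $\mathbb{S}^2$ has no twist star product;
\item[iii.)] $\mathbb{CP}^n$, $n\geq1$, has no twist star product based on
$\U\mathfrak{gl}_{n+1}(\mathbb{C})$.
\end{enumerate}
\end{theoremA}

In i.) and ii.) the Lie algebra and its action are arbitrary and
$\K=\mathbb{R}$, as in \cite{BEWW}. In iii.) the action is the one by projective
transformations and $\K=\mathbb{C}$ is allowed, as in \cite{DW}.

We deduce all three parts from the next statement. On a complex manifold,
$\hol$ stands for the holomorphic sections of $T^{1,0}M$ and $\overline{\hol}$
for their conjugates.

\begin{theoremB}
Let $M$ be a compact connected symplectic manifold of positive dimension with a
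twist star product. Assume that
\begin{enumerate}
\item[a.)] $\K=\mathbb{R}$, or
\item[b.)] $\K=\mathbb{C}$ and $\phi(\g)\subseteq\hol\oplus\overline{\hol}$ for
some complex structure on $M$.
\end{enumerate}
Then $M$ has a real vector field without zeros. In particular $\chi(M)=0$.
\end{theoremB}

The proof in \cite{We,BEWW} integrates the symmetry to a transitive Lie group
action. It obtains i.) from Mostow's theorem that compact homogeneous spaces have
$\chi\geq0$ \cite{Mo50,Mo05}, and ii.) from Onishchik's theorem that connected
Lie groups acting transitively and locally effectively on $\mathbb{S}^2$ are
semisimple \cite{On}. Part iii.) is proved in \cite{We,DW} by deforming the
tautological line bundle and applying the classification of Morita equivalent
star products \cite{BW}. None of this is needed here.

Our first step is the same as in \cite{BEWW}: the twist determines a transitive
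Lie algebra of vector fields which is not semisimple. We then use the resulting
Abelian ideal directly. The flow of a field in this ideal would drag a
non-degenerate zero of any other field of the algebra along a path that cannot
stay in a compact manifold. So a generic field of the algebra has no zeros.

The only results quoted in the proof are the following textbook facts.
\begin{enumerate}
\item[(F1)] The primitive elements of $\U\g$ are the elements of $\g$
\cite[Chap.~II, \S1]{Bo}.
\item[(F2)] A finite-dimensional Lie algebra over $\K$ without non-zero Abelian
ideals has non-degenerate Killing form, and its derivations are inner
\cite[Chap.~I, \S6]{Bo}.
\item[(F3)] Almost every point of the target of a smooth map is a regular value
(Sard) \cite[\S2]{Mi}.
\item[(F4)] A compact manifold with a vector field without zeros has $\chi=0$
(Poincar\'e--Hopf) \cite[\S6]{Mi}.
\end{enumerate}

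\subsection*{Organization and Notation}

Section~\ref{SecAlg} contains the algebra and Section~\ref{SecGeo} the geometry;
they can be read in either order. In Section~\ref{SecObs} we combine them and
show that a hypothesis like a.) or b.) is necessary. Manifolds are smooth and
have no boundary. We use leg notation: $\F_{ab}$ is $\F$ placed in the tensor
factors $a$ and $b$, while $\F_{ab,c}$ and $\F_{a,bc}$ are
$(\Delta\otimes\id)(\F)$ and $(\id\otimes\Delta)(\F)$ placed in the factors
$a,b,c$.

\section{The Lie Algebra of a Twist Star Product}\label{SecAlg}

In this section we pass from the twist to its classical $r$-matrix and from
there to a Lie algebra of vector fields. Both steps are known, and we include
the proofs to keep the note self-contained. The first is due to Drinfel'd
\cite{Dr}, see also \cite[Thm.~1.14]{GZ}. For the second compare \cite{Chu},
\cite[Sec.~3.5 and Prop.~5.2]{ES} and \cite[Sec.~2--3]{BEWW}.

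\begin{lemma}\label{LemR}
Let $\F$ be a twist and write
$\R=\F_{21}\F^{-1}=1\otimes1+\hbar r+\mathcal{O}(\hbar^2)$. Then $r$ is a
skew-symmetric element of $\g\otimes\g$ with
\begin{equation}\label{CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\end{equation}
and $f\star g-g\star f=\hbar\,\mu(r\rhd(f\otimes g))+\mathcal{O}(\hbar^2)$.
\end{lemma}

\begin{proof}
If $u$ is the first order of $\F$, then $r=u_{21}-u$. This gives the
skew-symmetry and the last claim. For a permutation $(a,b,c)$ of $(1,2,3)$ put
$\Phi_{abc}=\F_{ab}\F_{ab,c}=\F_{bc}\F_{a,bc}$, using \eqref{cocycle}. As
$\Delta$ is cocommutative,
\[
\Phi_{bac}=\R_{ab}\Phi_{abc}\quad\text{and}\quad\Phi_{acb}=\R_{bc}\Phi_{abc}.
\]
Following $123\to132\to312$ we find
\[
\R_{13}\R_{23}=\Phi_{312}\Phi_{123}^{-1}
=\F_{12}\,(\Delta\otimes\id)(\R)\,\F_{12}^{-1}.
\]
In order $\hbar$ this reads $(\Delta\otimes\id)(r)=r_{13}+r_{23}$. Hence
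$r\in\g\otimes\U\g$ by (F1), and $r\in\g\otimes\g$ by skew-symmetry. The two
paths $123\to132\to312\to321$ and $123\to213\to231\to321$ give
$\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12}$, which in order $\hbar^2$ is
\eqref{CYBE}.
\end{proof}

\begin{lemma}\label{LemS}
Given a twist star product on a symplectic manifold $M$ of positive dimension,
there is a finite-dimensional Lie subalgebra $\s\subseteq\phi(\g)$ which spans
$T_pM\otimes\K$ at every $p\in M$ and has a non-zero Abelian ideal.
\end{lemma}

\begin{proof}
Write $(\phi\otimes\phi)(r)=\sum_iA_i\otimes B_i$, a finite sum with
$A_i,B_i\in\phi(\g)$. For a linear form $\alpha$ on $\phi(\g)$ put
$\alpha^\sharp=\sum_i\alpha(A_i)B_i$, and let $\s$ be the finite-dimensional
space of all $\alpha^\sharp$. Skew-symmetry and \eqref{CYBE} become
\begin{equation}\label{sharp}
\alpha(\beta^\sharp)=-\beta(\alpha^\sharp),\qquad
\alpha([\beta^\sharp,\gamma^\sharp])+\beta([\gamma^\sharp,\alpha^\sharp])
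+\gamma([\alpha^\sharp,\beta^\sharp])=0.
\end{equation}
By the first identity, $\alpha^\sharp=0$ if and only if $\alpha$ vanishes on
$\s$.
\begin{enumerate}
\item[i.)] \textbf{$\s$ is a Lie subalgebra:} if $\gamma$ vanishes on $\s$, then
$\gamma^\sharp=0$, so \eqref{sharp} gives
$\gamma([\alpha^\sharp,\beta^\sharp])=0$. Thus
$[\alpha^\sharp,\beta^\sharp]\in\s$.

\item[ii.)] \textbf{$\s$ spans the tangent spaces:} for $\eta\in T_p^*M\otimes\K$
take $\alpha(X)=\eta(X(p))$. By \eqref{limit} and Lemma~\ref{LemR} we have
$\alpha^\sharp(p)=c\,\pi_p(\eta,\cdot)$, and $\pi_p$ is non-degenerate. In
particular $\s\neq0$.

\item[iii.)] \textbf{$\s$ has a non-zero Abelian ideal:} by \eqref{sharp}, the
formula $\Omega(\alpha^\sharp,Y)=\alpha(Y)$ defines a non-degenerate
skew-symmetric form on $\s$ for which the cyclic sum of $\Omega(X,[Y,Z])$
vanishes. Suppose there is no such ideal. By (F2) we can write
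$\Omega(X,Y)=\kappa(DX,Y)$, with $\kappa$ the Killing form and $D$ invertible.
Then
\[
\kappa(D[X,Y],Z)=\Omega(X,[Y,Z])+\Omega(Y,[Z,X])=\kappa([DX,Y]+[X,DY],Z).
\]
So $D$ is a derivation and $D=\mathrm{ad}_{Z_0}$ for some $Z_0\in\s$. But
$DZ_0=0$ forces $Z_0=0$ and $D=0$, which is absurd.\qedhere
\end{enumerate}
\end{proof}

\section{Abelian Ideals and Zeros of Vector Fields}\label{SecGeo}

We come to the step which replaces the three theorems used in \cite{We}. Reading
off the Euler characteristic of a homogeneous space from the fixed points of a
generic symmetry is an idea of Hopf and Samelson \cite{HS}, who treat compact
groups. On surfaces, Hirsch \cite[Thm.~1.10]{Hi} shows that a Lie algebra of
analytic vector fields with a one-dimensional ideal has a common zero if
$\chi\neq0$. The proposition below implies that an effective transitive Lie
algebra is semisimple whenever $\chi(M)\neq0$. That consequence belongs to the
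structure theory of compact homogeneous spaces \cite{On,Mo05} and we claim no
priority for it. What we contribute is the direct proof and its application to
twists.

\begin{proposition}\label{PropZero}
Let $M$ be compact and connected, and let $\s\subseteq\X(M)$ be a
finite-dimensional real Lie subalgebra which spans every tangent space. If $\s$
has an Abelian ideal $\ab\neq0$, then almost every $X\in\s$ has no zeros.
\end{proposition}

\begin{proof}
For $p\in M$ let $\ab_p=\{V\in\ab\mid V(p)=0\}$. Every $Y\in\s$ has a complete
flow $\psi_t$, and
\begin{equation}\label{flow}
\psi_t^*Z=e^{t\,\mathrm{ad}_Y}Z\qquad\text{for }Z\in\s,
\end{equation}
because $(\psi_t)_*e^{t\,\mathrm{ad}_Y}Z$ has vanishing $t$-derivative.
\begin{enumerate}
\item[i.)] \textbf{$\dim\ab_p$ is constant:} since $\ab$ is an ideal,
\eqref{flow} shows that $\psi_t^*$ maps $\ab_{\psi_t(p)}$ isomorphically onto
$\ab_p$. Take $Y_1,\ldots,Y_m\in\s$ whose values form a basis of $T_pM$, with
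flows $\psi^1,\ldots,\psi^m$. By the inverse function theorem the points
$\psi^1_{t_1}\circ\cdots\circ\psi^m_{t_m}(p)$ fill a neighbourhood of $p$. So
$\dim\ab_p$ is locally constant, hence constant. As $\ab\neq0$, it follows that
$\ab_p\neq\ab$ for every $p$.

\item[ii.)] \textbf{Almost every $X$ has only non-degenerate zeros:} the set
$N=\{(X,p)\mid X(p)=0\}$ is the kernel of the surjective bundle map
$\s\times M\to TM$, hence a manifold of dimension $\dim\s$. Its tangent space at
$(X,p)$ consists of the pairs $(Z,v)$ with $Z(p)+\dd_pX(v)=0$. Here $\dd_pX$ is
the linearization of $X$ at its zero $p$, given by $\dd_pX(Y(p))=[Y,X](p)$. By
(F3) almost every $X$ is a regular value of the projection $N\to\s$. For such
$X$ the map $(Z,v)\mapsto Z$ is surjective, hence injective, at each
$(X,p)\in N$. This says that $\dd_pX$ is injective.

\item[iii.)] \textbf{No $X\in\s$ has a non-degenerate zero:} suppose that
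$X(p)=0$ and $\dd_pX$ is injective. By i.) there is $Y\in\ab$ with $Y(p)\neq0$.
Then $W=[Y,X]$ lies in $\ab$ and $W(p)\neq0$. Let $\psi_t$ be the flow of $Y$
and $p_t=\psi_t(p)$. Since $\ab$ is Abelian, \eqref{flow} gives
\[
\psi_t^*X=X+tW\quad\text{and}\quad\psi_t^*V=V\ \text{ for all }V\in\ab.
\]
Evaluate at $p$ and apply $T_p\psi_t$ to obtain
\[
X(p_t)=t\,W(p_t)\quad\text{and}\quad V(p_t)=0\ \text{ for all }V\in\ab_p.
\]
By compactness $p_{t_k}\to q$ for some $q\in M$ and some sequence
$t_k\to\infty$. Then $W(q)=\lim X(p_{t_k})/t_k=0$, and every $V\in\ab_p$
vanishes at $q$. Thus $\ab_q$ contains $\ab_p$ and also $W\notin\ab_p$, which
contradicts i.).
\end{enumerate}
The claim follows from ii.) and iii.).
\end{proof}

\section{Obstructions and Examples}\label{SecObs}

We now prove the two theorems of the introduction and then examine their range.

\begin{proof}[Proof of Theorem B]
Let $\s$ be as in Lemma~\ref{LemS}, with Abelian ideal $\ab\neq0$. In case a.),
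Proposition~\ref{PropZero} gives a vector field without zeros.

In case b.), write $X\in\s$ as $X'+X''$ with $X'\in\hol$ and
$X''\in\overline{\hol}$. Since $[\hol,\overline{\hol}]=0$, the maps
\[
\rho_1(X)=X'+\overline{X'}\quad\text{and}\quad\rho_2(X)=X''+\overline{X''}
\]
are homomorphisms $\s\to\X(M)$ of real Lie algebras. If $X(p)=v$ is a real
tangent vector, then $\rho_1(X)(p)=\rho_2(X)(p)=v$, so both images span every
tangent space. The kernels intersect trivially, so $\rho_k(\ab)\neq0$ for $k=1$
or $k=2$. Now Proposition~\ref{PropZero} applies to $\rho_k(\s)$.

In both cases $\chi(M)=0$ by (F4).
\end{proof}

\begin{proof}[Proof of Theorem A]
The Euler characteristics are $2-2g$, $2$ and $n+1$, and none of them is zero.
Case a.) of Theorem~B therefore gives i.), ii.) and, for $\K=\mathbb{R}$, also
iii.). Projective transformations are holomorphic, so their generators and all
complex linear combinations of them lie in $\hol\oplus\overline{\hol}$. Case b.)
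gives iii.) for $\K=\mathbb{C}$.
\end{proof}

Over $\mathbb{R}$ this proves more than iii.), since the Lie algebra acting on
$\mathbb{CP}^n$ and its action are now arbitrary. The same holds for all complex
Grassmannians and flag manifolds, which have only even-dimensional cells and
hence $\chi>0$. On the other hand, the Moyal--Weyl product on the $2$-torus is a
twist star product, in agreement with $\chi(\mathbb{T}^2)=0$.

The last example explains why the vector fields in Theorem~A~i.) have to be
real, and why Theorem~B needs an assumption when $\K=\mathbb{C}$.

\begin{example}\normalfont
Let $\Sigma$ be a compact Riemann surface of genus $g>1$. Its canonical system
has no base points \cite[Lem.~IV.5.1]{Ha}, so there are holomorphic $1$-forms
$\alpha,\beta$ without a common zero. The forms
$\theta_1=\alpha+\overline{\beta}$ and $\theta_2=\overline{\alpha}-\beta$ are
closed, and
\[
\omega=\mathrm{i}\,\theta_1\wedge\theta_2
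=\mathrm{i}\,(\alpha\wedge\overline{\alpha}+\beta\wedge\overline{\beta})
\]
is a real area form. So $\theta_1,\theta_2$ is a closed complex coframe, and the
dual complex vector fields $X_1,X_2$ commute. The Abelian twist
$\F=\exp(\mathrm{i}\hbar X_1\otimes X_2)$ yields
\[
f\star g-g\star f=\hbar\,\frac{\dd f\wedge\dd g}{\omega}+\mathcal{O}(\hbar^2).
\]
It thus defines a twist star product on $(\Sigma,\omega)$ over $\mathbb{C}$,
although $\chi(\Sigma)<0$.
\end{example}

\end{document}
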